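\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools,hyperref}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\coinc}{coinc}
\DeclareMathOperator{\rep}{rep}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title[Coincidences and discrete spectrum]{Coincidences and discrete spectrum of constant length $\cS$-adic subshifts}
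\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize by coincidences the discrete spectrum of constant length $\cS$-adic subshifts, and in particular of all Toeplitz subshifts.
For an arbitrary ergodic measure, two coincidence densities are the reciprocals of the fiber cardinalities over the odometer and over the Kronecker factor.
This removes the adaptedness hypothesis from a theorem of Arbul\'u, Durand and Espinoza and extends it to the discrete spectrum itself.
In finite alphabet rank we obtain a criterion involving no measure: all ergodic measures have discrete spectrum exactly when a column number equals a height.
We show that no Borel criterion of this kind exists for general Toeplitz subshifts.
We also construct a Toeplitz subshift of topological rank two and linear complexity that is mean equicontinuous but not regular.
\end{abstract}

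\maketitle

\section{Introduction}

Many spectral questions about a subshift become combinatorial once it is described by a sequence of morphisms; see \cite{BSTY19,DDMP21,BCY22} for this $\cS$-adic approach.
Here the morphisms have constant length, and we ask when an ergodic measure has \emph{discrete spectrum}, that is, when the eigenfunctions span $L^2$.

There are two classical results.
Dekking \cite{Dek78} answered the question for primitive substitutions of constant length.
Jacobs and Keane \cite{JK69} proved that a Toeplitz subshift has discrete spectrum if it is \emph{regular}, which means that almost every fiber over its odometer is a singleton.
Regularity is not necessary, and a Toeplitz subshift with discrete spectrum may even have irrational eigenvalues \cite{Iwa96,DL96}.

Arbul\'u, Durand and Espinoza \cite{ADE24} brought the two results together.
Let $\btau=(\tau_n:\cA_{n+1}^*\to\cA_n^*)_{n\ge0}$ be a constant length recognizable directive sequence; every Toeplitz subshift is generated by one.
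Put $p_n=|\tau_{[0,n)}|$ and let $\pi:X_{\btau}\to Z=\varprojlim\ZZ/p_n\ZZ$ be the natural factor map.
Their Theorem 1 says that a Toeplitz subshift is regular if and only if the density of coincidences of $\tau_{[n,N)}$ tends to $1$ as $N\to\infty$, for all $n$.
Their Theorem 2 says that $\pi$ is an isomorphism for an ergodic measure $\mu$ if and only if this holds for coincidences relative to subalphabets $\cA'_N$.
It assumes that $\btau$ is primitive and \emph{adapted} to $\mu$: the towers indexed by $\cA'_N$ have measures bounded below, and the remaining towers have summable measure.

This leaves two gaps.
Adaptedness requires boundedly many towers to carry almost all the mass.
Moreover, the criterion does not detect discrete spectrum when $\mu$ has more eigenvalues than the odometer.
Our first theorem closes both gaps.

Let $w_N(a)$ be the $\mu$-measure of the tower indexed by $a\in\cA_N$.
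For words $u,v$ of the same length and $k\ge0$, set
\[
\kappa(u,v)=\frac{|\{j:u_j=v_j\}|}{|u|},\qquad
\kappa_k(u)=\frac{|\{0\le j<|u|-k:u_j=u_{j+k}\}|}{|u|}.
\]
The densities of aligned and of shifted coincidences at level $n$ are
\begin{align*}
\alpha_n(\mu)&=\lim_{N\to\infty}\sum_{a,b\in\cA_N}w_N(a)w_N(b)\,\kappa\bigl(\tau_{[n,N)}(a),\tau_{[n,N)}(b)\bigr),\\
\rho_n(k)&=\lim_{N\to\infty}\sum_{a\in\cA_N}w_N(a)\,\kappa_k\bigl(\tau_{[n,N)}(a)\bigr).
\end{align*}
We will see that the limits exist.
Writing $\dens$ for upper density, let
\[
\beta_n(\mu)=\sup\bigl\{t:\dens\{k\ge0:\rho_n(k)\ge t\}>0\bigr\}.
\]
The \emph{degree} of a factor is the number of atoms of almost every conditional measure, or $\infty$ if these measures are nonatomic.
We write $c(\mu)$ for the degree of the odometer factor and $m(\mu)$ for that of the Kronecker factor.

\begin{theo}\label{theo:general}
Let $\btau$ be a constant length recognizable directive sequence and $\mu$ any ergodic measure of $X_{\btau}$.
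Then $(\alpha_n(\mu))_n$ and $(\beta_n(\mu))_n$ are nonincreasing, and
\[
\lim_{n\to\infty}\alpha_n(\mu)=\frac1{c(\mu)},\qquad
\lim_{n\to\infty}\beta_n(\mu)=\frac1{m(\mu)}.
\]
Moreover:
\begin{enumerate}
\item $\pi$ is a measure theoretical isomorphism $\iff\alpha_0(\mu)=1\iff\inf_n\alpha_n(\mu)>1/2$.
\item $\mu$ has discrete spectrum $\iff\beta_0(\mu)=1\iff\inf_n\beta_n(\mu)>1/2$.
\item If $c(\mu)<\infty$, then $\mu$ has discrete spectrum if and only if $\inf_k\rho_0(k\,c(\mu)\,p_n)\to1$ as $n\to\infty$.
\end{enumerate}
\end{theo}

The proof is a short application of martingale convergence and Wiener's lemma.
Comparing two conditionally independent copies, as $\alpha_n$ does, is a standard device in the theory of filtrations \cite{Lau11}.
The condition $\beta_0=1$ is a form of the known link between discrete spectrum and almost periodicity \cite{BM04,Gar17}; the point of the theorem is the exact values and the resulting threshold.

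One would prefer a criterion which, like Dekking's, involves only the morphisms.
Define the \emph{mean column number}
\[
c(\btau)=\lim_{n\to\infty}\lim_{N\to\infty}\frac1{|\tau_{[n,N)}|}\sum_{0\le j<|\tau_{[n,N)}|}\bigl|\{\tau_{[n,N)}(a)_j:a\in\cA_N\}\bigr|.
\]
It is at most the alphabet rank $\liminf_n|\cA_n|$.
For $H\ge1$ and $a\in\cA_N$, let $F^H_{n,N}(a)$ be the probability vector on $\cA_n\times\ZZ/H\ZZ$ that records the frequencies of the pairs $(\tau_{[n,N)}(a)_j,\ j\bmod H)$.
Let $V_n^H$ be the linear span of all limit points of these vectors as $N\to\infty$, the letter being allowed to vary with $N$.
The \emph{measurable height} is
\[
h(\btau)=\sup_{H,n}\dim V_n^H.
\]
Finally, the density of columns that repeat at distance $k$ is
\[
\rep(k)=\lim_{N\to\infty}\frac1{p_N}\bigl|\{0\le j<p_N-k:\tau_{[0,N)}(a)_j=\tau_{[0,N)}(a)_{j+k}\text{ for all }a\in\cA_N\}\bigr|.
\]
For an ergodic measure $\mu$, let $h(\mu)$ be the index of the eigenvalue group of the odometer in that of $\mu$.

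\begin{theo}\label{theo:dekking}
Let $\btau$ be a constant length recognizable directive sequence with $c=c(\btau)<\infty$, for instance one of finite alphabet rank.
Then $X_{\btau}$ has finitely many ergodic measures $\mu$, and
\begin{equation}\label{eq:sums}
c(\btau)=\sum_\mu h(\mu)\,m(\mu),\qquad h(\btau)=\sum_\mu h(\mu).
\end{equation}
The supremum defining $h(\btau)$ is attained for $H=c!$ and all large $n$.
The following are equivalent.
\begin{enumerate}
\item Every ergodic measure of $X_{\btau}$ has discrete spectrum.
\item $h(\btau)=c(\btau)$.
\item $\inf_k\rep(k\,c!\,p_n)\to1$ as $n\to\infty$.
\end{enumerate}
\end{theo}

Thus the Jacobs--Keane condition becomes necessary and sufficient once constant columns are replaced by periodically repeating ones.
Under an arithmetic hypothesis, the original condition is already necessary.

\begin{cor}\label{cor:converse}
Under the hypotheses of Theorem \ref{theo:dekking}, almost every fiber of $\pi$ is a singleton if and only if $X_{\btau}$ is uniquely ergodic and $\pi$ is a measure theoretical isomorphism.
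If every prime not exceeding $c(\btau)$ divides infinitely many lengths $|\tau_n|$, this holds if and only if $X_{\btau}$ is uniquely ergodic with discrete spectrum.
\end{cor}

Several earlier results are close to Theorem \ref{theo:dekking}.
Keane \cite{Kea68} treated generalized Morse sequences on two letters.
Rationality of the eigenvalues under finite rank hypotheses is in \cite{Men91,BDM10}.
Durand, Frank and Maass \cite{DFM15} characterized the individual eigenvalues of Toeplitz type diagrams of rank $d$ and proved $\sum_\mu h(\mu)\le d$ for them.
Bustos-Gajardo, Ma\~nibo and Yassawi \cite{BMY23} defined a column number and a height for torsion-free sequences on bounded alphabets, and gave conditions for discrete or mixed spectrum.
Our invariants are almost everywhere counterparts of theirs.
The way a finite fiber is shared among the ergodic measures is understood in other settings \cite{Yoo18,Liu26}.
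In particular, once the fibers are known to be finite, the first assertion of Corollary \ref{cor:converse} also follows from \cite[Section 7]{FGL22}.

Our last theorem shows that these results cannot be improved in several natural directions.
Spaces of subshifts carry the Hausdorff topology.

\begin{theo}\label{theo:sharp}
\leavevmode
\begin{enumerate}
\item Every nonempty finite list of pairs of positive integers is the list of pairs $(h(\mu),m(\mu))$ of a Toeplitz subshift generated by a constant length recognizable sequence on a fixed alphabet.
In particular the threshold $1/2$ in Theorem \ref{theo:general} cannot be lowered.
\item There is a Toeplitz subshift of topological rank two and linear complexity that is mean equicontinuous but not regular.
No constant length recognizable sequence of finite alphabet rank generates it.
\item The set of Toeplitz subshifts on four letters all of whose ergodic measures have discrete spectrum is not Borel.
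\item Within the uniquely ergodic Toeplitz subshifts on four letters, discrete spectrum is a $\mathbf\Pi^0_3$-complete property.
\end{enumerate}
\end{theo}

By (3), no Borel condition on the morphisms extends Theorem \ref{theo:dekking} to all Toeplitz subshifts.
By (4), even under unique ergodicity, discrete spectrum is not a $G_\delta$ condition, as regularity is by \cite[Theorem 1]{ADE24}.
Irregular mean equicontinuous Toeplitz subshifts appear in \cite{DK15,DG16}; what is new in (2) is the rank and the complexity.
Item (2) also strengthens a theorem of Gao, Li, Peng and Sun \cite{GLPS25}, whose Toeplitz subshift of topological rank two has no constant length representation of rank two.

Recognizability is only a convenience: Proposition \ref{prop:coding} removes it from the criteria for discrete spectrum.
As an application, Dekking's theorem holds in its original form for every primitive recurrent directive sequence (Corollary \ref{cor:recurrent}).
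References to numbered items of \cite{ADE24} follow the arXiv version.

\section{Background}

\subsection{Directive sequences}

Alphabets are finite and words are indexed from $0$.
Let $\sigma:\cA^*\to\cB^*$ be a morphism of constant length $|\sigma|$.
Its $j$-th \emph{column} is the map $a\mapsto\sigma(a)_j$.
A \emph{coincidence relative to} $\cA'\subseteq\cA$ is an index whose column is constant on $\cA'$, and $\coinc_{\cA'}(\sigma)$ is the set of these indices.
A morphism is \emph{positive} if every image of a letter contains all letters.
It is \emph{proper} if these images share their first letter and share their last letter.

Unless stated otherwise, $\btau=(\tau_n:\cA_{n+1}^*\to\cA_n^*)_{n\ge0}$ consists of constant length morphisms.
We write
\[
\tau_{[n,N)}=\tau_n\circ\dots\circ\tau_{N-1},\qquad q_n=|\tau_n|,\qquad p_n=q_0\cdots q_{n-1},\qquad q_{n,N}=p_N/p_n,
\]
and we assume $p_n\to\infty$.
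The subshift $X^{(n)}\subseteq\cA_n^\ZZ$ consists of the sequences all of whose subwords occur in some $\tau_{[n,N)}(a)$.
We put $X_{\btau}=X^{(0)}$ and denote the shift by $S$.
A \emph{contraction} of $\btau$ is a sequence $(\tau_{[n_k,n_{k+1})})_k$ with $0=n_0<n_1<\cdots$.

The sequence is \emph{primitive} if for each $n$ some $\tau_{[n,N)}$ is positive.
It is \emph{recognizable} if for each $n$ the sets $S^k\tau_{[0,n)}([a])$, with $0\le k<p_n$ and $[a]=\{y\in X^{(n)}:y_0=a\}$, partition $X_{\btau}$.
These partitions are nested.
The pairs $(k,a)$ attached to a point at the successive levels form its \emph{address}, and their first coordinates define $\pi:X_{\btau}\to Z$.

A subshift is Toeplitz if and only if it is generated by a constant length, primitive, proper and recognizable sequence \cite[Proposition 7]{ADE24}.
In that case $\pi$ is the map onto the maximal equicontinuous factor \cite{Wil84}.

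\subsection{The path space}

Write $z\in Z$ as $(z_n)_n$ with $0\le z_n<p_n$, and put $j_{n,N}=\lfloor z_N/p_n\rfloor$ and $j_n=j_{n,n+1}$.
Under the Haar measure $\nu$ the digits $j_n$ are independent and uniform.
Let $Z^*$ be the complement of the orbit of $0$.
It has full measure, and on it $z_n$ and $p_n-z_n$ increase to infinity.

The \emph{path space} $\Omega=\Omega_{\btau}$ is the set of all $\omega=(z,(a_n)_n)$ with $z\in Z^*$, $a_n\in\cA_n$ and $a_n=\tau_n(a_{n+1})_{j_n}$ for every $n$.
We set $\pi(\omega)=z$.
Let $T\omega$ be the unique path over $z+1$ whose letters agree with those of $\omega$ at all large levels.
Then $T$ is a Borel automorphism, and
\begin{equation}\label{eq:letters}
a_n(T^{kp_n}\omega)=\tau_{[n,N)}(a_N)_{j_{n,N}+k}\qquad\text{whenever }0\le j_{n,N}+k<q_{n,N}.
\end{equation}
The partitions $\cP_n$ according to the value of $(z_n,a_n)$ are nested and separate points.

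\subsection{Invariant measures}

Measures are probability measures.
An invariant measure $\mu$ of $\Omega$ projects to $\nu$.
Its \emph{weights} $w_n(a)=\mu(a_n=a)$ satisfy
\begin{equation}\label{eq:weights}
\mu(z_n=k,\ a_n=a)=\frac{w_n(a)}{p_n},\qquad
w_n(b)=\sum_{a\in\cA_{n+1}}\frac{|\tau_n(a)|_b}{q_n}\,w_{n+1}(a),
\end{equation}
where $|u|_b$ counts the occurrences of $b$ in $u$.
Conversely, probability vectors satisfying the second relation define a unique invariant measure through the first one.
The \emph{frequency vector} of a word $u$ is $(|u|_b/|u|)_b$.

\begin{lem}\label{lem:freq}
Fix $n\ge0$.
\begin{enumerate}
\item Every limit point, as $N\to\infty$, of frequency vectors of words $\tau_{[n,N)}(a)$ is the vector $w_n$ of an invariant measure.
\item If $\mu$ is ergodic, the frequency vector of $\tau_{[n,N)}(a_N(\omega))$ tends to $w_n$ for $\mu$-almost every $\omega$.
\end{enumerate}
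\end{lem}

\begin{proof}
For (1), a diagonal extraction gives limits at all levels, and these satisfy the second relation in \eqref{eq:weights}.
For (2), apply the ergodic theorem to the indicator of $\{a_n=b\}$ on the intervals $[-z_N,p_N-z_N)$, which contain $0$.
\end{proof}

\subsection{From paths to sequences}

Let $\phi(\omega)=(a_0(T^k\omega))_{k\in\ZZ}$.
By \eqref{eq:letters},
\begin{equation}\label{eq:blocks}
\phi(\omega)_{[-z_N,\,p_N-z_N)}=\tau_{[0,N)}(a_N),
\end{equation}
so $\phi$ maps $\Omega$ into $X_{\btau}$, and $\phi\circ T=S\circ\phi$.

\begin{prop}\label{prop:coding}
\leavevmode
\begin{enumerate}
\item If $\btau$ is recognizable, $\phi$ is a Borel isomorphism onto $\pi^{-1}(Z^*)\subseteq X_{\btau}$ that commutes with $\pi$.
\item Suppose that every $\tau_n$ is injective on letters. Then $(\phi,\pi)$ is injective, and every ergodic measure of $X_{\btau}$ is $\phi_*\mu$ for some ergodic measure $\mu$ of $\Omega$. Moreover $\mu$ has discrete spectrum if and only if $\phi_*\mu$ does.
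\end{enumerate}
\end{prop}

\begin{proof}
(1) The sequence $y=(a_n(T^{kp_n}\omega))_k$ lies in $X^{(n)}$, and $\phi(\omega)=S^{z_n}\tau_{[0,n)}(y)$.
Hence $\omega$ is the address of $\phi(\omega)$.
Conversely, by \eqref{eq:blocks}, a point of $\pi^{-1}(Z^*)$ is the image of its address.

(2) Let $Y$ be the set of $(x,z)\in X_{\btau}\times Z$ such that, for all $n$ and $k$, the word $x_{[kp_n-z_n,(k+1)p_n-z_n)}$ belongs to $\tau_{[0,n)}(\cA_n)$.
This set is compact and invariant.
Given $x\in X_{\btau}$, the admissible values of $z_n$ form an inverse system of nonempty finite sets, so $Y$ projects onto $X_{\btau}$.
Thus ergodic measures lift to ergodic measures of $Y$, which are carried by $X_{\btau}\times Z^*$.
By injectivity and \eqref{eq:blocks}, $(\phi,\pi)$ is a bijection from $\Omega$ onto $Y\cap(X_{\btau}\times Z^*)$.
Finally, $\mu$ is a joining of $\phi_*\mu$ and $\nu$, and discrete spectrum passes to joinings and to factors.
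\end{proof}

Any constant length sequence becomes injective on letters once we identify the letters of $\cA_n$ having the same image under $\tau_{[0,n)}$, an operation also used in \cite{BMY23}.
This changes neither the subshift nor the lengths.

We prove Theorems \ref{theo:general} and \ref{theo:dekking} on $\Omega$.
The formulas in them, and the equivalence of (1) and (2) in Theorem \ref{theo:dekking}, will hold there for \emph{every} constant length sequence.
The criteria involving $\alpha_0$, $\beta_0$, $\rho_0$ or $\rep$ will use only that
\begin{equation}\label{eq:G}
(\phi,\pi)\text{ is injective.}
\end{equation}
This is true in both cases of Proposition \ref{prop:coding}.

\subsection{Degrees and eigenvalues}

Let $\mu$ be ergodic on $\Omega$.
By Rokhlin's skew product theorem \cite[Theorem 3.18]{Gla03}, the conditional measures over a factor $\cF$ are either almost surely nonatomic or almost surely uniform on a constant number of points.
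This defines $\deg\cF\in\{1,2,\dots,\infty\}$.
Let $\cZ$ be the factor generated by $\pi$ and $\cK\supseteq\cZ$ the Kronecker factor, so that $c(\mu)=\deg\cZ$ and $m(\mu)=\deg\cK$.

Let $E(\mu)$ be the group of eigenvalues, and let $E_H$ be the group of all $\lambda$ with $\lambda^{Hp_n}=1$ for some $n$.
Then $h(\mu)=[E(\mu):E_1]$.

\begin{lem}\label{lem:index}
We have $c(\mu)=h(\mu)m(\mu)$.
If $h(\mu)$ is finite, then $E(\mu)\subseteq E_H$ for every multiple $H$ of $h(\mu)$, and each prime factor of $h(\mu)$ divides only finitely many $q_n$.
\end{lem}

\begin{proof}
The Kronecker factor is a rotation on the dual group of $E(\mu)$, and it maps to $Z$ with kernel the dual of $E(\mu)/E_1$.
The conditional measures of this map are Haar measures on cosets of the kernel, so its degree is $h(\mu)$.
Masses of atoms multiply under successive disintegrations, whence the product formula.

If $\lambda\in E(\mu)$ then $\lambda^{h(\mu)}\in E_1$, which gives the inclusion.
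If a prime $r$ divides $h(\mu)$, some $\lambda\notin E_1$ has $\lambda^r\in E_1$.
This is impossible when $r$ divides infinitely many $q_n$.
\end{proof}

\section{About mean equicontinuity in constant length}

A minimal system is mean equicontinuous if and only if it is uniquely ergodic and the map onto its maximal equicontinuous factor is a measure theoretical isomorphism \cite{DG16}.
We show that this property has a series criterion, parallel to the one for regularity in \cite[Theorem 1]{ADE24}, in which letters need only coincide two at a time.
For a constant length morphism $\sigma$, let
\[
\Delta(\sigma)=\max_{a,b}\bigl(1-\kappa(\sigma(a),\sigma(b))\bigr).
\]

\begin{prop}\label{prop:meq}
The following are equivalent.
\begin{enumerate}
\item $\Omega$ has a unique invariant measure, and $\pi$ is an isomorphism for it.
\item $\Delta(\tau_{[n,N)})\to0$ as $N\to\infty$, for every $n$.
\item Some contraction $(\tau'_k)_k$ of $\btau$ satisfies $\sum_k(1-\Delta(\tau'_k))=\infty$.
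\end{enumerate}
\end{prop}

\begin{proof}
We have $\Delta(\sigma\circ\sigma')\le\Delta(\sigma)\Delta(\sigma')$, so (3) implies (2).
Under (2), a contraction with $\Delta(\tau'_k)\le1/2$ gives (3).

Assume (2) and fix $b\in\cA_N$.
For any invariant measure, \eqref{eq:weights} shows that $a_n=\tau_{[n,N)}(b)_{j_{n,N}}$ with probability at least $1-\Delta(\tau_{[n,N)})$.
Letting $N\to\infty$, we see that $a_n$ is $\cZ$-measurable and that $w_n$ does not depend on the measure.
This is (1).

Assume (1) and let $\eps>0$.
As $a_n$ is $\cZ$-measurable, there are $M>n$ and a word $g$ of length $q_{n,M}$ with $\mu(a_n=g_{j_{n,M}})>1-\eps$.
In other words,
\[
\sum_{b\in\cA_M}w_M(b)\,\kappa(\tau_{[n,M)}(b),g)>1-\eps.
\]
By Lemma \ref{lem:freq}(1), the frequency vector of $\tau_{[M,N)}(a)$ tends to $w_M$ uniformly in $a$.
So for large $N$ every $\tau_{[n,N)}(a)$ agrees with $g^{q_{M,N}}$ on a proportion larger than $1-\eps$ of the positions.
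Hence $\Delta(\tau_{[n,N)})<2\eps$.
\end{proof}

\section{Preliminary definitions and results}

\subsection{Degrees and correlations}

Let $\mu$ be ergodic.
For a finite partition $\cP$ and a $\sigma$-algebra $\cF$, set
\[
Q(\cP,\cF)=\sum_{A\in\cP}\|\EE(1_A\mid\cF)\|_2^2.
\]
This number equals $1$ exactly when $\cP$ is $\cF$-measurable.

\begin{lem}\label{lem:collision}
For every factor $\cF$, the sequence $Q(\cP_n,\cF)$ decreases to $1/\deg\cF$.
\end{lem}

\begin{proof}
Under the relatively independent self-joining over $\cF$, the two coordinates lie in the same atom of $\cP_n$ with probability $Q(\cP_n,\cF)$.
These events decrease to the diagonal, whose measure is $1/\deg\cF$.
\end{proof}

\begin{lem}\label{lem:wiener}
Let $\cP$ be a finite partition and $R(k)=\sum_{A\in\cP}\mu(A\cap T^{-k}A)$.
The set $\{k\ge0:R(k)\ge t\}$ has density zero if $t>Q(\cP,\cK)$, and has bounded gaps if $t<Q(\cP,\cK)$.
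\end{lem}

\begin{proof}
Write $1_A=f_A+g_A$ with $f_A=\EE(1_A\mid\cK)$.
Then $R=R_1+R_2$, where
\[
R_1(k)=\sum_A\langle f_A\circ T^k,f_A\rangle,\qquad R_2(k)=\sum_A\langle g_A\circ T^k,g_A\rangle.
\]
The sequence $R_1$ is almost periodic and $|R_1(k)|\le R_1(0)=Q(\cP,\cK)$.
Hence $\{R_1>R_1(0)-\eps\}$ has bounded gaps for each $\eps>0$.

The sequence $R_2$ is the Fourier transform of a continuous measure.
By Wiener's lemma, the averages of $|R_2|^2$ over intervals of length $L$ tend to $0$ as $L\to\infty$, uniformly in the interval.
So $\{|R_2|\ge\eps\}$ occupies a uniformly vanishing proportion of long intervals.
Both assertions follow.
\end{proof}

\subsection{Fibers}

\begin{lem}\label{lem:fibers}
The limits defining $c(\btau)$ exist, and $|\pi^{-1}(z)|=c(\btau)$ for $\nu$-almost every $z$.
\end{lem}

\begin{proof}
For $z\in Z^*$, let $C_{n,N}(z)$ be the image of column $j_{n,N}$ of $\tau_{[n,N)}$.
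As $N\to\infty$ these finite sets decrease to a set $C_n(z)$.
Column $j_n$ of $\tau_n$ maps $C_{n+1}(z)$ onto $C_n(z)$, and $\pi^{-1}(z)$ is the inverse limit of these sets.
Therefore $|C_n(z)|$ increases to $|\pi^{-1}(z)|\in\NN\cup\{\infty\}$.

The average in the definition of $c(\btau)$ is $\int|C_{n,N}|\,d\nu$.
By monotone convergence, $c(\btau)=\int|\pi^{-1}(z)|\,d\nu(z)$.
The integrand is invariant under $z\mapsto z+1$, hence almost surely constant.
\end{proof}

When $c=c(\btau)$ is finite, we may average over the fibers, as in \cite{Yoo18,FGL22}.
This gives the invariant measure
\[
\bar\mu=\int\frac1c\sum_{\omega\in\pi^{-1}(z)}\delta_\omega\,d\nu(z).
\]

\begin{lem}\label{lem:sum}
If $c(\btau)<\infty$, there are finitely many ergodic measures and $\sum_\mu c(\mu)=c(\btau)$.
\end{lem}

\begin{proof}
The conditional measure of an ergodic $\mu$ at $z$ is uniform on a set of $c(\mu)$ points of $\pi^{-1}(z)$.
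Distinct ergodic measures are mutually singular, so their sets are almost surely disjoint.
This gives finiteness and $\sum c(\mu)\le c(\btau)$.
Since $\bar\mu$ is then a convex combination of the ergodic measures, these sets cover almost every fiber.
\end{proof}

\subsection{The height}

\begin{lem}\label{lem:height}
Suppose $c(\btau)<\infty$.
Then $\dim V_n^H\le\sum_\mu h(\mu)$ for all $H$ and $n$.
If $H$ is a multiple of every $h(\mu)$, equality holds for all large $n$.
\end{lem}

\begin{proof}
Define a directive sequence $\btau'$ on the alphabets $\cA_n\times\ZZ/H\ZZ$ by
\[
\tau'_n(a,s)_j=(\tau_n(a)_j,\ q_ns+j),\qquad0\le j<q_n.
\]
Then $F^H_{n,N}(a)$ is the frequency vector of $\tau'_{[n,N)}(a,0)$.
Let $\Omega'$ be the path space of $\btau'$ and let $Z'=\varprojlim\ZZ/Hp_n\ZZ$.
The formula $z'_n=z_n+p_ns_n$ identifies $\Omega'$ with the set of $(\omega,z')\in\Omega\times Z'$ such that $z'$ projects to $\pi(\omega)$.
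The transformation becomes $(\omega,z')\mapsto(T\omega,z'+1)$.

\emph{Counting the ergodic measures of $\Omega'$.}
The kernel $\Gamma$ of $Z'\to Z$ is finite, with dual group $E_H/E_1$.
It acts on $\Omega'$, commuting with the dynamics, and simply transitively on the fibers over $\Omega$.
Let $\mu$ be ergodic on $\Omega$ and let $\tilde\mu$ be its unique $\Gamma$-invariant lift.
Every ergodic lift of $\mu$ has $\Gamma$-average $\tilde\mu$.
So the ergodic lifts are the finitely many ergodic components of $\tilde\mu$, and their number is the dimension of the space of invariant functions in $L^2(\tilde\mu)$.

Decompose this space under $\Gamma$.
The part corresponding to the coset of $\lambda\in E_H$ consists of functions $\chi_\lambda(z')f(\omega)$, where $\chi_\lambda$ is the character of $Z'$ with $\chi_\lambda(1)=\lambda$.
Such a function is invariant exactly when $f\circ T=\lambda^{-1}f$.
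Thus $\mu$ has $[E(\mu)\cap E_H:E_1]$ ergodic lifts.
By Lemma \ref{lem:index}, the number $e$ of ergodic measures of $\Omega'$ is at most $\sum h(\mu)$, with equality if every $h(\mu)$ divides $H$.

\emph{Computing $V_n^H$.}
Let $w_n^1,\dots,w_n^e$ be the weight vectors of these measures.
By Lemma \ref{lem:freq}(1), $V_n^H$ lies in their span.
Conversely, each of these measures projects to the Haar measure of $Z'$, so it gives mass $1/H$ to $\{s_N=0\}$ for every $N$.
Lemma \ref{lem:freq}(2) then provides letters $b_N\in\cA_N$ with $F^H_{n,N}(b_N)\to w_n^i$.
Hence $V_n^H$ is spanned by $w_n^1,\dots,w_n^e$.

By \eqref{eq:weights}, the spaces of linear relations among these vectors decrease with $n$.
A relation valid for all $n$ is a relation among mutually singular measures, hence trivial.
So $\dim V_n^H=e$ for large $n$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{theo:general}}

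By \eqref{eq:weights}, the letter $a_N$ has law $w_N$ and is independent of $z_N$.
For the atom $A=\{z_n=k,\ a_n=b\}$ of $\cP_n$ we get
\[
\EE(1_A\mid z_N)=1_{\{z_n=k\}}\sum_{a\,:\,\tau_{[n,N)}(a)_{j_{n,N}}=b}w_N(a).
\]
Squaring, summing over $A$ and integrating, we find that the sum in the definition of $\alpha_n(\mu)$ is $\sum_{A\in\cP_n}\|\EE(1_A\mid z_N)\|_2^2$.
By martingale convergence,
\[
\alpha_n(\mu)=Q(\cP_n,\cZ).
\]

By \eqref{eq:letters}, the sum in the definition of $\rho_n(k)$ is the measure of
\[
\{a_n\circ T^{kp_n}=a_n\}\cap\{j_{n,N}<q_{n,N}-k\}.
\]
The second set increases to $\Omega$, so $\rho_n(k)=\mu(a_n\circ T^{kp_n}=a_n)$.
Hence the sequence $R$ of Lemma \ref{lem:wiener} for $\cP_n$ satisfies $R(kp_n)=\rho_n(k)$, and it vanishes off the multiples of $p_n$.
That lemma gives
\[
\beta_n(\mu)=Q(\cP_n,\cK).
\]

The monotonicity and the two limits now follow from Lemma \ref{lem:collision}.
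The reciprocal of a degree exceeds $1/2$ only if the degree is $1$.
Moreover, by \eqref{eq:G}, a factor containing $\cZ$ is the whole $\sigma$-algebra as soon as it contains $\cP_0$.
This proves (1) and (2).

For (3), the stated condition implies $\beta_0(\mu)=1$, since the multiples of $c(\mu)p_n$ have positive density.
Conversely, suppose that $\mu$ has discrete spectrum and that $H$ is a multiple of $h(\mu)$.
Each eigenfunction is $T^{Hp_n}$-invariant for large $n$, by Lemma \ref{lem:index}.
Approximating the indicators of the sets $\{a_0=b\}$ by finite sums of eigenfunctions, we obtain
\begin{equation}\label{eq:periodic}
\sup_k\mu(a_0\circ T^{kHp_n}\ne a_0)\to0\qquad\text{as }n\to\infty.
\end{equation}
It remains to take $H=c(\mu)$.\qed

\begin{rema}
Theorem \ref{theo:general} contains \cite[Theorem 2]{ADE24}.
Suppose that $w_N(a)\ge\delta>0$ on $\cA'_N$ and $w_N(\cA'_N)\to1$.
Let $\gamma=1-|\coinc_{\cA'_N}(\tau_{[n,N)})|/q_{n,N}$ and let $\alpha_{n,N}$ be the sum defining $\alpha_n$.
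Then
\[
\delta^2\gamma\le1-\alpha_{n,N}\le\gamma+2(1-w_N(\cA'_N)),
\]
so $\alpha_n=1$ if and only if $\gamma\to0$ as $N\to\infty$.
\end{rema}

\subsection{Proof of Theorem \ref{theo:dekking}}

The first formula in \eqref{eq:sums} follows from Lemmas \ref{lem:sum} and \ref{lem:index}.
It shows that every $h(\mu)$ divides $c!$.
Lemma \ref{lem:height} then gives the second formula and the assertion on the supremum.
By \eqref{eq:sums}, $h(\btau)=c(\btau)$ if and only if $m(\mu)=1$ for all $\mu$.
So (1) and (2) are equivalent.

Fix $k$.
For $z\in Z^*$ and $N$ such that $z_N<p_N-k$, let
\[
D_N(z)=\{a\in\cA_N:\tau_{[0,N)}(a)_{z_N}\ne\tau_{[0,N)}(a)_{z_N+k}\}.
\]
Column $j_N$ of $\tau_N$ maps $D_{N+1}(z)$ into $D_N(z)$.
By K\"onig's lemma, either $D_N(z)$ is eventually empty, or some path over $z$ passes through all these sets.
Therefore the limit $\rep(k)$ exists and
\[
1-\rep(k)=\nu\{z:a_0(T^k\omega)\ne a_0(\omega)\text{ for some }\omega\in\pi^{-1}(z)\}.
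\]
Consequently, for every ergodic $\mu$,
\[
\mu(a_0\circ T^k\ne a_0)\le1-\rep(k)\le c\,\bar\mu(a_0\circ T^k\ne a_0).
\]
The first inequality shows that (3) implies $\beta_0(\mu)=1$, hence (1).
If (1) holds, then \eqref{eq:periodic} with $H=c!$ is true for each of the finitely many ergodic measures, hence for $\bar\mu$.
The second inequality then gives (3).\qed

\subsection{Proof of Corollary \ref{cor:converse}}

By Lemma \ref{lem:fibers}, almost every fiber is a singleton exactly when $c(\btau)=1$.
By Lemma \ref{lem:sum}, this means that there is one ergodic measure and that it has $c(\mu)=1$.
Under the arithmetic hypothesis, Lemma \ref{lem:index} and $h(\mu)\le c(\btau)$ force $h(\mu)=1$.
Then $c(\mu)=m(\mu)$, which gives the second assertion.\qed

\begin{rema}
Example 3 in the arXiv version of \cite{ADE24} is presented as an irregular, uniquely ergodic Toeplitz subshift on three letters for which $\pi$ is an isomorphism.
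Corollary \ref{cor:converse} excludes this, and that subshift is in fact regular.
Its morphisms are
\[
a\mapsto(ab)^{f(n)+1}ac,\qquad b\mapsto(ab)^{f(n)+1}bc,\qquad c\mapsto c(ab)^{f(n)}ccc,
\]
with $f(n)\to\infty$.
All but four columns take values in $\{a,b\}$, and all but one identify $a$ with $b$.
So the density of coincidences of $\tau_n\circ\tau_{n+1}$ tends to $1$.
\end{rema}

\section{Examples and applications}

After an application to recurrent sequences, we prove the four items of Theorem \ref{theo:sharp} in Examples 1 to 4.

\subsection{Dekking's theorem for recurrent sequences}

Call $\btau$ \emph{recurrent} if each initial block $(\tau_0,\dots,\tau_{N-1})$ occurs in it infinitely often.
This is the case for almost every sequence under a shift-invariant measure on sequences of morphisms.
Let $c_0$ be the least number of distinct letters in a column of some $\tau_{[0,N)}$.
Let $h_0$ be the largest integer $h$, coprime to all $q_n$, for which some $\chi:\cA_0\to\ZZ/h\ZZ$ satisfies $\chi(x_1)=\chi(x_0)+1$ for all $x\in X_{\btau}$.

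\begin{cor}\label{cor:recurrent}
Let $\btau$ be primitive, recurrent and of constant length, but not necessarily recognizable.
Then $X_{\btau}$ is uniquely ergodic, and it has discrete spectrum if and only if $c_0=h_0$.
\end{cor}

\begin{proof}
A fixed positive block occurs infinitely often, and each occurrence contracts total variation distances between frequency vectors by a fixed factor.
So letter frequencies converge uniformly at every level, and therefore so do word frequencies.
Thus $\Omega$ has a unique invariant measure $\mu$, and $\phi_*\mu$ is the unique invariant measure of $X_{\btau}$.

Use the sets $C_n(z)$ from the proof of Lemma \ref{lem:fibers}.
Always $|C_0(z)|\ge c_0$.
By the Borel--Cantelli lemma, the digits of almost every $z$ select a column with $c_0$ letters at infinitely many occurrences of a suitable initial block.
Then $|C_n(z)|\le c_0$ for all $n$.
So almost every fiber consists of $c_0$ paths with distinct letters $a_0$.
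Hence $c(\mu)=c_0$ and $(\phi,\pi)$ is almost everywhere injective, so that $\mu$ and $\phi_*\mu$ have discrete spectrum together.
By Lemma \ref{lem:index}, it remains to prove that $h=h(\mu)$ equals $h_0$.

A map $\chi$ with values in $\ZZ/h'\ZZ$, as in the definition of $h_0$, gives an eigenvalue of order $h'$ modulo $E_1$.
So $h_0$ divides $h$.

Conversely, Lemma \ref{lem:index} and recurrence show that $h$ is coprime to all $q_n$.
Thus $[E_h:E_1]=h$ and $E(\mu)=E_h$, and there is $\xi:\Omega\to\ZZ/h\ZZ$ with $\xi\circ T=\xi+1$.
The law of $\xi-z_n$ on an atom of $\cP_n$ depends only on $a_n$.
By martingale convergence, there are maps $\chi_n:\cA_n\to\ZZ/h\ZZ$ with
\[
\mu\bigl(\xi\ne\chi_n(a_n)+z_n\bigr)\to0.
\]
Fix $N$, choose $N'$ with $\tau_{[N,N')}$ positive, and let $n$ run through the occurrences of the initial block of length $N'$.
Each event $\{a_{n+N}=a,\ j_{n,n+N}=j\}$ then has measure at least $1/p_{N'}$.
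Comparing the levels $n$ and $n+N$, we get for large such $n$
\[
\chi_n(\tau_{[0,N)}(a)_j)=\chi_{n+N}(a)+jp_n\qquad\text{for all }a\text{ and }j.
\]
So $p_n^{-1}\chi_n$ increases by $1$ along every word $\tau_{[0,N)}(a)$.
There are finitely many maps $\cA_0\to\ZZ/h\ZZ$, so one of them has this property for infinitely many $N$.
By primitivity it has it on $X_{\btau}$, and $h\le h_0$.
\end{proof}

\subsection{Passing to Toeplitz subshifts}

Three of our examples rely on the familiar device of altering a summable proportion of the columns; compare the examples of \cite{DFM15,ADE24}.

\begin{lem}\label{lem:marking}
Let $\bsigma=(\sigma_n:\cB_{n+1}^*\to\cB_n^*)_n$ have lengths $q_n$, and let $t_n=|\cB_n|+|\cB_{n+1}|+4$.
Suppose $t_n\le q_n$ and $\sum t_n/q_n<\infty$.
Then there is a positive, proper, recognizable sequence $\btau$ with the same lengths, on the alphabets $\cA_n=\cB_n\cup\{\sharp,\flat\}$, with the following properties.
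\begin{enumerate}
\item Over an invariant set of full $\nu$-measure, there is a Borel isomorphism $\Omega_{\bsigma}\to\Omega_{\btau}$ commuting with $T$ and $\pi$.
\item The words of length $p_n$ of the Toeplitz subshift $X_{\btau}$ depend only on $\sigma_0,\dots,\sigma_n$.
\end{enumerate}
\end{lem}

\begin{proof}
All choices below are made by a fixed rule depending only on $\sigma_n$.
Extend $\sigma_n$ to the two new letters by any words of length $q_n$ over $\cB_n$.
Choose distinct words $e_n(a)$, $a\in\cA_{n+1}$, of length $|\cA_{n+1}|$ over $\cB_n\cup\{\flat\}$.
To form $\tau_n(a)$, overwrite the first $t_n-1$ letters of $\sigma_n(a)$ by $\sharp$, followed by a list of $\cB_n$, followed by $e_n(a)$.
Overwrite also its last letter by $\flat$.
Then $\tau_n$ is positive and proper.
The letter $\sharp$ marks the beginnings of the images and $e_n(a)$ identifies $a$, so $\btau$ is recognizable.

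By the Borel--Cantelli lemma, the digits of almost every $z$ eventually avoid the overwritten columns.
The set of such $z\in Z^*$ is invariant.
Over it, matching the paths whose letters eventually agree gives (1).
The words of length two of $X^{(n)}$ are $\flat\sharp$ and those occurring in the words $\tau_n(a)$, which gives (2).
\end{proof}

We will apply this to sequences acting by translations on a finite abelian group $G$, that is, with $\sigma_n(a)_j=a+g_n(j)$.
All columns are then bijective, so $c(\bsigma)=|G|$.
If $q_k\equiv1\pmod H$ for $k\ge n$, then
\begin{equation}\label{eq:convolution}
F^H_{n,N}(a)\text{ is the law of }\Bigl(a+\sum_{n\le k<N}g_k(j_k),\ \sum_{n\le k<N}j_k\Bigr),
\end{equation}
where the digits $j_k$ are independent and uniform.

\subsection{Example 1: all values of the invariants}

Let $(h_i,m_i)_i$ be the given list and $H$ a common multiple of the products $h_im_i$.
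Take rapidly increasing lengths $q_n\equiv1\pmod{H^2}$.
For one pair $(h,m)$ of the list, let
\[
G=\ZZ/h\ZZ\times\ZZ/m\ZZ,\qquad g_n(j)=(j,\lfloor j/H\rfloor).
\]
The law of $(j_k\bmod H,\ \lfloor j_k/H\rfloor\bmod m)$ is within $1/q_k$ of the uniform law.
By \eqref{eq:convolution}, $F^H_{n,N}(x,y)$ tends to the uniform law on
\[
\{((x+s,y'),s):s\in\ZZ/H\ZZ,\ y'\in\ZZ/m\ZZ\}.
\]
Its marginal on $G$ is uniform, so there is a unique invariant measure $\mu$, and $c(\mu)=hm$ by Lemma \ref{lem:sum}.
In particular $h(\mu)$ divides $H$.
There are $h$ limit vectors and their supports are disjoint.
Lemma \ref{lem:height} gives $h(\mu)=h$, and so $m(\mu)=m$.

Now take the disjoint union of these sequences over the list and apply Lemma \ref{lem:marking}.
This proves Theorem \ref{theo:sharp}(1).
For the pair $(1,2)$, both $\alpha_n$ and $\beta_n$ decrease to $1/2$ and the spectrum is not discrete.

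\subsection{Example 2: topological rank two}

Choose increasing integers $\ell_n\ge3$ with $\sum\ell_n/\ell_{n+1}<\infty$.
Let $\cA_n=\{0,\dots,\ell_n-1\}$ and
\[
U_n=0\,1\cdots(\ell_n-1),\qquad D_n=(U_n0)^{\ell_n},\qquad
\tau_n(i)=U_n^{\,i+1}\,D_n\,U_n^{\,\ell_{n+1}-i}\quad(i\in\cA_{n+1}).
\]
When $n$ is fixed we write $\ell,\ell',U,D$ for $\ell_n,\ell_{n+1},U_n,D_n$.
The morphism $\tau_n$ is positive and proper, of length $\ell(\ell'+\ell+2)$.
The numbers $\eps_n=(2\ell+2)/(\ell'+\ell+2)$ are summable.

\subsubsection*{Recognizability}
Points of $X^{(n+1)}$ are concatenations of $U_{n+1}$ and $U_{n+1}0$.
In their images under $\tau_n$, the occurrences of $00$ locate the blocks $D$.
The blocks $D$ coming from consecutive letters $i,i'$ are separated by $\ell'+1+i'-i$ copies of $U$.
We call this number a \emph{gap}.
It equals $\ell'+2$, $\ell'+1$ or $2$.
The value $2$ occurs only for $(i,i')=(\ell'-1,0)$; it recurs at bounded intervals and never twice in a row.
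So the gaps determine all the letters, and hence the cutting points.
Thus $\btau$ is recognizable and $X=X_{\btau}$ is a Toeplitz subshift.

\subsubsection*{Mean equicontinuity}
Outside its block $D$, the word $\tau_n(i)$ has the letter $j\bmod\ell$ at position $j$.
Hence $\Delta(\tau_n)\le\eps_n$, and $X$ is mean equicontinuous by Proposition \ref{prop:meq}.

\subsubsection*{Infinite fibers}
Call the column $j=s\ell+r$, with $0\le r<\ell$, \emph{good} if $\ell+1\le s\le\ell'$.
The good columns have proportion $1-\eps_n$.
For a good column, $0\le t\le\ell$ and $i=s-1-t$, we have $\tau_n(i)_j=D_{t\ell+r}$.
Now $D$ has period $\ell+1$, and $t\ell+r$ runs through all residues modulo $\ell+1$.
So
\begin{equation}\label{eq:window}
\text{a good column maps }\{s-1-\ell,\dots,s-1\}\text{ onto }\cA_n.
\end{equation}
It follows that $c(\btau)\ge\ell_n\prod_{k\ge n}(1-\eps_k)$ for all $n$.
Thus $c(\btau)=\infty$, almost every fiber of $\pi$ is infinite, and $X$ is not regular.

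If another constant length recognizable sequence generates $X$, its odometer map factors through $\pi$.
So almost all of its fibers are infinite too, and its alphabet rank is infinite by Lemma \ref{lem:fibers}.

\subsubsection*{Rank}
We have
\begin{equation}\label{eq:ranktwo}
\tau_n(U_{n+1})=UD\,(U^{\ell'+2}D)^{\ell'-1}U,\qquad\tau_n(0)=UDU^{\ell'},\qquad D=(U0)^\ell.
\end{equation}
Both words are concatenations of $U$ and $0$, use both, and begin and end with $U$.
So $X$ is generated by the morphism sending two letters to $U_0$ and $0$, followed by positive proper morphisms on two letters (of non-constant length).
Morphisms defined on two letters are recognizable for aperiodic points \cite[Theorem 3.1]{BSTY19}.
A primitive, proper and recognizable directive sequence of alphabet rank two generates a system of topological rank at most two \cite[Section 4]{DDMP21}.
Since $X$ is not an odometer, its rank is two.

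\subsubsection*{Complexity}
Let $u_n,v_n,d_n$ be the images of $U_n,0,D_n$ under $\tau_{[0,n)}$.
We count the words of length $L\ge|u_0|$ in $X$.

Suppose first that $|u_n|\le L\le p_{n+1}$.
At most $L$ words lie in a power of $u_n$, and at most $2L$ lie in $d_n=(u_nv_n)^\ell$.
Any other word straddles an end of a block $d_n$.
Two consecutive gaps, together with two blocks $d_n$, span a length of at least $p_{n+1}$.
So such a word is determined by the position of that end, by which end it is, and by two gaps on either side.
This gives at most $2\cdot3^4L$ further words.

Suppose now that $p_{n+1}\le L\le|u_{n+1}|$.
The word $v_{n+1}$ is a prefix of $u_{n+1}$, which by \eqref{eq:ranktwo} has a period at most $2p_{n+1}$.
So at most $2L$ words lie within one of these blocks.
Any other word straddles a junction between such blocks.
Two blocks $v_{n+1}$ are never adjacent, so it is determined by the position of the junction and two blocks on either side.
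This gives at most $16L$ further words.

In all cases there are at most $165L$ words, and Theorem \ref{theo:sharp}(2) is proved.

\begin{rema}
This example shows that the criterion of \cite[Theorem 2]{ADE24} becomes false without the lower bound on the measures of the towers.
Let $\cA'_N$ be any subalphabets with $w_N(\cA'_N)\to1$.
For $B\subseteq\cA_n$ put $f(B)=1-|B|/\ell_n$.
Every letter has weight at least $1/(2\ell_N)$ at level $N$, so $f(\cA'_N)\to0$.
By \eqref{eq:window}, the image of $B\subseteq\cA_{n+1}$ under a random column of $\tau_n$ has expected $f$-value at most $\eps_n+(1+1/\ell_n)f(B)$.
Iterating and applying Markov's inequality, we get
\[
\limsup_{N\to\infty}\frac{|\coinc_{\cA'_N}(\tau_{[n,N)})|}{q_{n,N}}\le2\prod_{k\ge0}\Bigl(1+\frac1{\ell_k}\Bigr)\sum_{k\ge n}\eps_k.
\]
This is less than $1$ for large $n$, although $\pi$ is an isomorphism.
\end{rema}

\subsection{Example 3: no Borel criterion}

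Let $q_n=2^{2n+4}$.
For $y\in\{0,1\}^\NN$, let $\bsigma^y$ act on $G=\ZZ/2\ZZ$ by $g_n(j)=y_nj$.

If $y$ is eventually zero, the letters of a path are eventually constant.
Their limit is $T$-invariant and, together with $z$, determines the path.
So every ergodic measure is isomorphic to the odometer.
If $y$ is not eventually zero, all weights equal $1/2$, and the unique invariant measure has $c(\mu)=2$.
The lengths are even, so $h(\mu)=1$ by Lemma \ref{lem:index}, and the spectrum is not discrete.

Let $K\subseteq\{0,1\}^\NN$ be compact and nonempty, and let $K_n$ be the set of its prefixes of length $n$.
On the alphabets $\cB_n=K_n\times\ZZ/2\ZZ$ define
\[
\sigma_n(y_0\cdots y_n,\ a)_j=(y_0\cdots y_{n-1},\ a+y_nj).
\]
The first coordinates of the letters of a path determine a point $y\in K$, which is a $T$-invariant function of the path.
Thus $\Omega_{\bsigma}$ is the disjoint union of the spaces $\Omega_{\bsigma^y}$, $y\in K$, and each ergodic measure is carried by one of them.

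Since $t_n\le2^{n+4}$, Lemma \ref{lem:marking} gives a Toeplitz subshift $X_K$ on four letters that depends continuously on $K$.
All its ergodic measures have discrete spectrum if and only if every point of $K$ is eventually zero.
By a theorem of Hurewicz, the set of such $K$ is complete coanalytic, and in particular not Borel \cite[Section 27.B]{Kec95}.
This proves Theorem \ref{theo:sharp}(3).
Reductions from sets of compacta are used for other dynamical properties in \cite{DGR21}.

\subsection{Example 4: the uniquely ergodic case}

Let $r_0<r_1<\cdots$ be the primes and $\cB_n=\prod_{i\le n}\ZZ/r_i\ZZ$.
Fix lengths $q_n\ge2^nt_n$ with $q_n\equiv1\pmod{(r_0\cdots r_n)^2}$.
Given $y\in\{0,1\}^{\NN\times\NN}$, define the $i$-th coordinate of $\sigma_n(x)_j$, for $i\le n$, to be
\[
x_i+j\quad\text{if }y_{i,n}=0,\qquad x_i+\lfloor j/r_i\rfloor\quad\text{if }y_{i,n}=1.
\]
By the Chinese remainder theorem, the vector of increments for a uniform $j<q_n$ is within $1/q_n$ of the uniform law on $\cB_n$.
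So the frequency vectors at each level tend to the uniform vector, and $\Omega_{\bsigma}$ has a unique invariant measure.

The $i$-th coordinates define a factor $\Omega_i$.
It is the path space of a sequence that acts by translations on $\ZZ/r_i\ZZ$ from level $i$ on.
It too has a unique invariant measure, of degree $r_i$.
We apply \eqref{eq:convolution} to it with $H=r_i$ and $n\ge i$.

If $y_{i,k}=0$ for all $k\ge n$, then $F^H_{n,N}(a)$ is carried by $\{(a+s,s):s\in\ZZ/r_i\ZZ\}$, so $\dim V_n^H=r_i$.
If $y_{i,k}=1$ for infinitely many $k$, then along these $k$ the law of $(\lfloor j_k/r_i\rfloor,j_k)$ tends to the uniform law on $(\ZZ/r_i\ZZ)^2$, so $\dim V_n^H=1$.
By Lemmas \ref{lem:height} and \ref{lem:index}, $\Omega_i$ has discrete spectrum in the first case and not in the second.

The factors $\Omega_i$ generate $\Omega_{\bsigma}$.
Lemma \ref{lem:marking} therefore gives a uniquely ergodic Toeplitz subshift on four letters, depending continuously on $y$, which has discrete spectrum if and only if each sequence $(y_{i,n})_n$ is eventually zero.
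The set of such $y$ is $\mathbf\Pi^0_3$-complete \cite[Section 23.A]{Kec95}.

Conversely, by Theorem \ref{theo:general} and Lemma \ref{lem:wiener}, a uniquely ergodic Toeplitz subshift with invariant measure $\mu$ has discrete spectrum if and only if
\[
\forall s\ge1\ \ \exists L\ \ \forall i\ge0\ \ \exists k\in[i,i+L]\quad\mu(x_0=x_k)\ge1-1/s.
\]
On uniquely ergodic subshifts, $\mu(x_0=x_k)$ is a continuous function of the subshift.
So this condition is $\mathbf\Pi^0_3$, and the proof of Theorem \ref{theo:sharp} is complete.

\begin{thebibliography}{DDMP21}

\bibitem[ADE24]{ADE24} F.~Arbul\'u, F.~Durand and B.~Espinoza, \emph{The Jacobs--Keane theorem from the $\cS$-adic viewpoint}, Discrete Contin. Dyn. Syst. (2024); arXiv:2307.10663.

\bibitem[BCY22]{BCY22} V.~Berth\'e, P.~Cecchi Bernales and R.~Yassawi, \emph{Coboundaries and eigenvalues of finitary $S$-adic systems}, arXiv:2202.07270.

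\bibitem[BDM10]{BDM10} X.~Bressaud, F.~Durand and A.~Maass, \emph{On the eigenvalues of finite rank Bratteli--Vershik dynamical systems}, Ergodic Theory Dynam. Systems 30 (2010).

\bibitem[BM04]{BM04} M.~Baake and R.~V.~Moody, \emph{Weighted Dirac combs with pure point diffraction}, J. Reine Angew. Math. 573 (2004).

\bibitem[BMY23]{BMY23} \'A.~Bustos-Gajardo, N.~Ma\~nibo and R.~Yassawi, \emph{Torsion-free $S$-adic shifts and their spectrum}, Studia Math. (2023); arXiv:2209.02104.

\bibitem[BSTY19]{BSTY19} V.~Berth\'e, W.~Steiner, J.~M.~Thuswaldner and R.~Yassawi, \emph{Recognizability for sequences of morphisms}, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem[DDMP21]{DDMP21} S.~Donoso, F.~Durand, A.~Maass and S.~Petite, \emph{Interplay between finite topological rank minimal Cantor systems, $\cS$-adic subshifts and their complexity}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem[Dek78]{Dek78} F.~M.~Dekking, \emph{The spectrum of dynamical systems arising from substitutions of constant length}, Z. Wahrsch. Verw. Gebiete 41 (1978).

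\bibitem[DFM15]{DFM15} F.~Durand, A.~Frank and A.~Maass, \emph{Eigenvalues of Toeplitz minimal systems of finite topological rank}, Ergodic Theory Dynam. Systems 35 (2015).

\bibitem[DG16]{DG16} T.~Downarowicz and E.~Glasner, \emph{Isomorphic extensions and applications}, Topol. Methods Nonlinear Anal. 48 (2016).

\bibitem[DGR21]{DGR21} U.~B.~Darji and F.~Garc\'ia-Ramos, \emph{Local entropy theory and descriptive complexity}, arXiv:2107.09263.

\bibitem[DK15]{DK15} T.~Downarowicz and S.~Kasjan, \emph{Odometers and Toeplitz systems revisited in the context of Sarnak's conjecture}, Studia Math. 229 (2015).

\bibitem[DL96]{DL96} T.~Downarowicz and Y.~Lacroix, \emph{A non-regular Toeplitz flow with preset pure point spectrum}, Studia Math. 120 (1996).

\bibitem[FGL22]{FGL22} G.~Fuhrmann, M.~Gr\"oger and D.~Lenz, \emph{The structure of mean equicontinuous group actions}, Israel J. Math. 247 (2022); arXiv:1812.10219.

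\bibitem[Gar17]{Gar17} F.~Garc\'ia-Ramos, \emph{Weak forms of topological and measure-theoretical equicontinuity: relationships with discrete spectrum and sequence entropy}, Ergodic Theory Dynam. Systems 37 (2017).

\bibitem[Gla03]{Gla03} E.~Glasner, \emph{Ergodic theory via joinings}, Math. Surveys Monogr. 101, Amer. Math. Soc., 2003.

\bibitem[GLPS25]{GLPS25} S.~Gao, R.~Li, B.~Peng and Y.~Sun, \emph{Toeplitz subshifts of finite rank}, arXiv:2504.05582.

\bibitem[Iwa96]{Iwa96} A.~Iwanik, \emph{Toeplitz flows with pure point spectrum}, Studia Math. 118 (1996).

\bibitem[JK69]{JK69} K.~Jacobs and M.~Keane, \emph{$0$-$1$-sequences of Toeplitz type}, Z. Wahrsch. Verw. Gebiete 13 (1969).

\bibitem[Kea68]{Kea68} M.~Keane, \emph{Generalized Morse sequences}, Z. Wahrsch. Verw. Gebiete 10 (1968).

\bibitem[Kec95]{Kec95} A.~S.~Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

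\bibitem[Lau11]{Lau11} S.~Laurent, \emph{On standardness and I-cosiness}, S\'eminaire de Probabilit\'es XLIII, Springer, 2011.

\bibitem[Liu26]{Liu26} C.~Liu, \emph{Conditional topomorphic degree and multivariate mean equicontinuity for minimal amenable group actions}, arXiv:2607.27400.

\bibitem[Men91]{Men91} M.~K.~Mentzen, \emph{Automorphisms with finite exact uniform rank}, Studia Math. 100 (1991).

\bibitem[Wil84]{Wil84} S.~Williams, \emph{Toeplitz minimal flows which are not uniquely ergodic}, Z. Wahrsch. Verw. Gebiete 67 (1984).

\bibitem[Yoo18]{Yoo18} J.~Yoo, \emph{Multiplicity structure of preimages of invariant measures under finite-to-one factor maps}, Trans. Amer. Math. Soc. 370 (2018).

\end{thebibliography}

\end{document}
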